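\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Rot}{\mathrm{Rot}}

\title{Normal forms and moduli of foliations that become regular after blowing up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a unique convergent normal form for every germ of holomorphic foliation in $(\C^2,0)$ that becomes regular after one blow-up, with no restriction on the multiplicity and no genericity or homogeneity assumption. This answers a question of Calsamiglia and Genzmer. We also classify the germs that become regular after any finite number of blow-ups. For a fixed holonomy, their marked moduli space is a product $(\C^*)^a\times\C^b$, and it carries a global unfolding that is universal at each point. The holonomy alone is a complete invariant of local birational conjugacy. In the case of one blow-up we find the optimal length of such a conjugacy, and the codimension of the set of homogeneous germs.
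\end{abstract}

\tableofcontents

\section{Introduction and main statements}

This paper concerns the germs of holomorphic foliations in $(\C^2,0)$ whose singularity disappears completely under blowing up. Their holonomy is very simple, and can be read on the exceptional divisor. The classification problem, which goes back to Thom, is to describe the analytic invariants that remain once the holonomy is fixed. Mattei \cite{M} proved that every germ has a universal equisingular unfolding with a finite dimensional base. This accounts for the remaining invariants near a given germ, but gives neither a global description nor a formula.

Most is known when one blow-up suffices. The topological classification is due to Klughertz \cite{Kl}. Ortiz-Bobadilla, Rosales-Gonz\'alez and Voronin found formal normal forms for generic germs \cite{ORV1}, and convergent ones in multiplicity two \cite{ORV2}. Calsamiglia \cite{C} proved finite determinacy for a fixed holonomy, and formal--analytic rigidity. The results closest to ours are those of Calsamiglia and Genzmer \cite{CG}. They obtain convergent normal forms and birational conjugacies for \emph{homogeneous} germs, a class that contains all germs of multiplicity at most four. For the other germs their normal forms are formal, and convergence is left open. Generic pairs of foliations have recently been studied through local models in \cite{JOV}. For more than one blow-up, the only classification we know of is Genzmer's \cite{G}, for two blow-ups without tangencies.

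We remove the homogeneity assumption, and extend the classification to any number of blow-ups. Statements of \cite{CG} are numbered as in its arXiv version.

\subsection{Normal forms and unfoldings in $\D(n)$}

For $n\geq1$, let $\D(n)$ be the set of germs of multiplicity $n+1$ that become regular after one blow-up. The blown-up foliation is tangent to the exceptional curve $E$ along a divisor $T$ of degree $n$. Near a point of multiplicity $\mu$ in $T$, the points of $E$ on one local leaf form an orbit of a germ of order $\mu+1$ and multiplier $e^{2\pi i/(\mu+1)}$. These germs make up the \emph{holonomy} $H(\F)$. We write $\Rot(T)$ for the set of all collections of holomorphic germs with these fixed points, orders and multipliers. An \emph{$E$-equivalence} is a conjugacy whose linear part is a homothety.

Fix $T$, and linear coordinates in which the direction $x=0$ is not in $T$. List the slopes $\tau_1,\dots,\tau_n$ of the points of $T$, with repetitions, in any fixed order. Put
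\[
\ell_j=(y-\tau_1x)\cdots(y-\tau_jx),\qquad
Q_c=x^{n+2}+\sum_{0\le k<j\le n-1}c_{kj}\,x^{n+2+k-j}\ell_j .
\]
Let $\Cc_T\subset\C^{n(n-1)/2}$ be the Zariski open set of those $c=(c_{kj})$ for which the part of degree $n+2$ of $Q_c$ is prime to $\ell_n$. Let $\mathcal W_T$ be the set of monic polynomials of degree $n$ in $\C\{x\}[y]$ whose lowest homogeneous part is $\ell_n$.

\begin{thm}[Normal forms in $\D(n)$]\label{t:nf}
Every $\F\in\D(n)$ with tangency divisor $T$ is analytically $E$-equivalent to the foliation defined by
\[
\omega_{W,c}=W(x,y)(x\dd y-y\dd x)+Q_c(x,y)\,\dd x
\]
for exactly one pair $(W,c)\in\mathcal W_T\times\Cc_T$. For each $c$, the map $W\mapsto H(\omega_{W,c})$ is a bijection from $\mathcal W_T$ onto $\Rot(T)$.
\end{thm}

Thus $(H(\F),c)$ is a complete invariant of $E$-equivalence, and takes every value in $\Rot(T)\times\Cc_T$. The coefficients $c$ are global coordinates for Mattei's moduli, in the following sense.

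\begin{thm}[Universal unfoldings]\label{t:unf}
Fix $h\in\Rot(T)$, and let $W_c$ be the polynomial for which $\omega_{W_c,c}$ has holonomy $h$. There is an integrable one-form
\[
\Omega=W_c\,(x\dd y-y\dd x)+Q_c\,\dd x+\sum P_{kj}(x,y,c)\,\dd c_{kj},
\]
holomorphic near $\{0\}\times\Cc_T$ and polynomial in $y$, whose germ at each $c\in\Cc_T$ is a universal equisingular unfolding of $\omega_{W_c,c}$.
\end{thm}

In \cite{CG}, universal unfoldings are given in low multiplicity and for a family of germs with a rational first integral. The construction behind Theorem \ref{t:nf} also answers the convergence question asked there after Theorem 10.

\begin{cor}\label{c:conv}
Let $q\in\C\{x\}[t]$ have degree at most $n+2$ in $t$, and let $\hat W\in\C[[x]][y]$ be monic, of degree and order $n$. If $\hat W(x\dd y-y\dd x)+x^{n+2}q(x,y/x)\dd x$ is formally $E$-equivalent to a germ in $\D(n)$, then $\hat W$ converges. In particular, every formal normal form of a holomorphic germ, in the sense of \cite[Theorem 9]{CG}, converges.
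\end{cor}

The normal forms of \cite{CG} have $y^j$ where ours have $\ell_j$. The change is needed: with monomials, existence and uniqueness fail for some non-generic germs (Remark \ref{r:monomial}).

\subsection{Foliations that become regular after several blow-ups}

Let $\D^\infty$ be the set of singular germs, other than the radial one, that become regular after finitely many blow-ups of singular points. It contains every $\D(n)$. It also contains the non-radial absolutely dicritical foliations, which exist for every longer sequence of blow-ups \cite{CC}. The \emph{resolution} of a germ in $\D^\infty$ is the triple $X=(M,D,\F)$ formed by the exceptional curve $D=\bigcup D_i$, the germ $M$ of surface along $D$, and the regular foliation. By the index theorem \cite{CS}, no $D_i$ is invariant. Tangencies with $D$ are allowed.

If $e$ is a reduced local equation of $D$ and $v$ is a local vector field defining $\F$, the equations $e=v(e)=0$ define a finite subscheme $T\subset D$. Its support $|T|$ is not empty, and consists of the tangency points and the corners. The \emph{holonomy} of $X$ is the subsheaf of $\Oo_D$ formed by the restrictions of the local first integrals. In $\D(n)$ it is the sheaf of functions invariant under $H(\F)$, so the two notions agree.

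We compare resolutions after identifying their curves. A \emph{$D$-equivalence} is a holomorphic conjugacy that is the identity on $D$; in $\D(n)$ it is an $E$-equivalence. The analytic classification is obtained from this marked one by letting the identification vary. Two resolutions have the same \emph{type} if they have the same holonomy and the same self-intersections $D_i^2$.

\begin{thm}[Moduli in $\D^\infty$]\label{t:moduli}
Let $X$ be the resolution of a germ in $\D^\infty$. Let $s$ be the number of points of $|T|$, and $\delta=\dim H^1(D,T_\F(-D))$. There is a holomorphic family of resolutions of the same type as $X$,
\[
X_c,\qquad c\in(\C^*)^{s-1}\times\C^{\delta-s+1},
\]
such that:
\begin{enumerate}
\item every resolution of this type is $D$-equivalent to $X_c$ for exactly one $c$;
\item at each $c$ the family is a universal equisingular unfolding of $X_c$.
\end{enumerate}
\end{thm}

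Here $T_\F$ is the tangent sheaf of $\F$. The family is given by explicit regluings of $X$; we obtain explicit one-forms only in $\D(n)$. For the germs of \cite{G} one has $s=\delta=1$, and we recover the parameter found there.

Let $\fa=\sum a_pp$ be an effective divisor on $D\setminus|T|$. Blow up $a_p$ times over each $p$, always on the strict transform of $D$. We denote by $X(\fa)$ the germ of foliated surface along the final strict transform. It is regular, and has the same holonomy as $X$.

\begin{thm}[Birational classification]\label{t:bir}
Two resolutions $X$ and $X'$ along $D$ have the same holonomy if and only if $X(\fa)$ and $X'(\fa')$ are $D$-equivalent for some $\fa$ and $\fa'$.

In $\D(n)$ one can take $\deg\fa=\deg\fa'=n-1$. This is optimal: for $n\ge2$ and every germ in $\D(n)$, there is another one with the same holonomy for which no smaller degree works.
\end{thm}

So one passes from $X$ to $X'$ by blowing up regular points, changing coordinates, and contracting compactified separatrices. These are the local birational transformations of \cite[Corollary 3]{CG}, where the homogeneous case is proved. For $n=1$ we recover Cerveau's theorem that the holonomy determines the germ (see \cite{Kl}).

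\subsection{Homogeneous dicritical foliations}

A germ in $\D(n)$ is \emph{homogeneous} if its tangency locus with some vector field of linear part $\Rr=x\partial_x+y\partial_y$ is invariant. The set $\D^{\rm h}(n)$ of such germs equals $\D(n)$ exactly when $n\le3$ \cite[Theorem 1]{CG}. At the end of \cite[\S2.2]{CG} it is expected to have positive codimension for all $n\geq4$. This is true for $n\ge5$ and false for $n=4$.

\begin{thm}\label{t:hom}
For $n\geq4$, the $(2n+1)$-jets of the one-forms in $\D^{\rm h}(n)$ form an irreducible constructible subset of the jets of $\D(n)$, of codimension
\[
\max\Big\{0,\ \frac{(n-1)(n-2)}2-4\Big\}.
\]
Homogeneity depends only on this jet. In particular, a generic germ in $\D(4)$ is homogeneous.
\end{thm}

Section \ref{s:class} proves Theorems \ref{t:moduli} and \ref{t:bir}. It compares two foliations order by order along $D$, in the manner of Grauert \cite{Gr} and Mattei--Salem \cite{MS}, and ends the comparison with one additive Cousin problem. Section \ref{s:nf} treats $\D(n)$. There we deform the rational curve in the model surface of \cite[Theorem 2]{CG}, which reduces convergence to Cauchy's theorem for ordinary differential equations. The use of gluing to produce convergent normal forms comes from Loray \cite{Lo}; for deformations of a rational curve as a tool to study its neighbourhood, see \cite{FL}. Section \ref{s:hom} proves Theorem \ref{t:hom}.

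\section{Classification in $\D^\infty$}\label{s:class}

In this section $X=(M,D,\F)$ and $X'=(M',D,\F')$ have the same holonomy. Each is a resolution, or has the form $Y(\fa)$ for a resolution $Y$. All sheaves are restricted to $D$, and $N=\Oo_M(D)|_D$.

We use the following standard facts about a resolution. The curve $D$ is a tree of rational curves with negative definite intersection form. We have $H^1(D,\Oo_M)=0$, so a line bundle on $M$ is determined by its degrees on the $D_i$. Finally $T_\F\cdot D_i=D_i^2-\mathrm{Tang}(\F,D_i)$, see \cite{Br}.

\subsection{Local equivalences}

A \emph{local equivalence} is a germ of conjugacy from $\F$ to $\F'$, at a point of $D$, that is the identity on $D$.

\begin{lem}\label{l:local}
There is a local equivalence at every point $p\in D$. In particular $X$ and $X'$ have the same scheme $T$.
\end{lem}

\begin{proof}
Let $f$ and $f'$ be submersive first integrals vanishing at $p$. Their restrictions to $D$ are not constant, and each is a function of the other. After composing $f'$ with a germ of diffeomorphism we may assume $f|_D=f'|_D$.

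It is enough to find $g$ and $g'$ with $g|_D=g'|_D$ such that $(f,g)$ and $(f',g')$ are coordinate systems. At a smooth point of $D$ where $\dd(f|_D)\neq0$, take equations of $D$. At a smooth point where $\dd(f|_D)=0$, take extensions of a coordinate of $D$. At a corner, the differential of a function is determined by its restriction to $D$. There we take any $g$ that completes $f$ to a coordinate system, and any extension $g'$ of $g|_D$.
\end{proof}

For a cycle $Z=\sum z_iD_i\geq D$, let $\G_Z$ be the sheaf of local equivalences from $X$ to itself that induce the identity on the subscheme $Z$. It is normal in $\G_D$. A local self-equivalence sends a submersive first integral $f$ to a function of $f$, and restriction to $D$ shows that this function is $f$. So in coordinates $(f,g)$ the sections of $\G_Z$ are the invertible maps
\[
\phi(f,g)=(f,g+\eta),\qquad \eta\in\Oo(-Z).
\]

\begin{lem}\label{l:graded}
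\begin{enumerate}
\item The action on $N$ identifies $\G_D/\G_{2D}$ with the kernel $\Oo^*_{D,T}$ of $\Oo_D^*\to\Oo_T^*$.
\item If $Z\geq2D$, then $\phi\mapsto\eta\,\partial_g$ identifies $\G_Z/\G_{Z+D_i}$ with the line bundle $T_\F(-Z)|_{D_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\eta=ek$, where $e$ is a reduced equation of $D$. Along $D$, both $(e\circ\phi)/e$ and the Jacobian of $\phi$ equal $1+k\,\partial_ge$. The function $\partial_ge$ generates the ideal of $T$ in $\Oo_D$, and does not vanish identically on any branch. This gives the first claim.

If $Z\ge2D$, then $\partial_g\eta$ vanishes on $D$. So every $\eta$ gives an invertible map, and under composition the functions $\eta$ add modulo $\Oo(-Z-D)$. The identification is independent of the coordinates, because $k\circ\phi-k\equiv\eta\,\partial_gk$ modulo $\Oo(-2Z)$ for every function $k$.
\end{proof}

\subsection{Equivalences modulo a cycle}

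An \emph{equivalence modulo $Z$} is a global section of the sheaf of local equivalences divided by $\G_Z$. It is given by local equivalences $\phi_\alpha$ on an open cover of $D$, with $\phi_\alpha^{-1}\phi_\beta\in\G_Z$. By Lemma \ref{l:local} there is exactly one equivalence modulo $D$.

Let $\mathcal K=\G_Z/\G_{Z^+}$ be one of the abelian sheaves of Lemma \ref{l:graded}. The local lifts of an equivalence modulo $Z$ to an equivalence modulo $Z^+$ form a $\mathcal K$-torsor. Its class in $H^1(D,\mathcal K)$, the \emph{obstruction}, is represented by $(\phi_\alpha^{-1}\phi_\beta)$. A global lift exists if and only if the obstruction is trivial, and the lift is unique if $H^0(D,\mathcal K)$ is trivial. Obstructions add under composition.

For $Z=D$, the group $H^0(D,\Oo^*_{D,T})$ is trivial because $T\neq\emptyset$. The group $H^1(D,\Oo^*_{D,T})$ classifies line bundles on $D$ trivialized along $T$. The obstruction $o_0(X,X')$ is the class of $N'\otimes N^{-1}$, trivialized along $T$ by the local equivalences. When $X$ and $X'$ have the same self-intersections this bundle is trivial, and $o_0$ lies in the generalized Jacobian
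\[
J=\Oo_T^*/\C^*.
\]

The next lemma turns an equivalence of finite order into a holomorphic one.

\begin{lem}\label{l:flow}
Suppose that $X$ and $X'$ are equivalent modulo some $Z\geq2D$. Suppose that $T_{\F'}(-Z)$ has a global section $V$ with finitely many zeros on $D$. Then $X$ and $X'$ are $D$-equivalent.
\end{lem}

\begin{proof}
Let $(\phi_\alpha)$ be the equivalence modulo $Z$. Refine the cover so that no overlap contains a point of $|T|$, a zero of the section $V$, or, when $X=Y(\fa)$, a point of $\fa$. As a vector field, $V$ vanishes on $D$, so its flow $\Phi^\lambda$ is defined near $\C\times D$ in $\C\times M'$.

Near a point of an overlap, take coordinates $(u,v)$ on $M'$ with $D=\{u=0\}$ and $\F'=\{\dd v=0\}$. Then $V=u^za\,\partial_u$, with $z\geq2$ and $a$ a unit. Hence
\[
\Phi^\lambda(u,v)=\big(u+u^z(\lambda a(0,v)+O(u)),\,v\big),\qquad
\phi_\beta\phi_\alpha^{-1}(u,v)=(u+u^zk(u,v),\,v).
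\]
After division by $u^z$, the implicit function theorem gives a unique holomorphic function $\lambda_{\alpha\beta}$ on $M$, along the overlap, such that
\[
\phi_\beta(p)=\Phi^{\lambda_{\alpha\beta}(p)}(\phi_\alpha(p)).
\]
By uniqueness and the group law of the flow, $(\lambda_{\alpha\beta})$ is an additive cocycle.

This cocycle is a coboundary. If $X$ is a resolution, this is because $H^1(D,\Oo_M)=0$. If $X=Y(\fa)$, it is also a cocycle on $Y$, and we pull back a solution from $Y$. Write $\lambda_{\alpha\beta}=\lambda_\alpha-\lambda_\beta$. The maps $p\mapsto\Phi^{\lambda_\alpha(p)}(\phi_\alpha(p))$ agree on the overlaps. Each differs from $\phi_\alpha$ by a section of $\G_Z$, so it is a local equivalence. Together they form a $D$-equivalence.
\end{proof}

\subsection{Unfoldings and proof of Theorem \ref{t:moduli}}

Fix a type of resolution. The following is a computation sequence in the sense of Laufer \cite{La}.

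\begin{lem}\label{l:chain}
There are cycles $Z_0=D$, $Z_1=2D$, and $Z_{j+1}=Z_j+D_{i(j)}$ for $1\le j<m$, with the following properties for every resolution of this type. The line bundle $L_j=T_\F(-Z_j)|_{D_{i(j)}}$ has negative degree $-d_j-1$ for $1\le j<m$, and $T_\F(-Z_m)$ is trivial.
\end{lem}

\begin{proof}
Lift to $M$ a vector field with an isolated zero that defines the germ. It is a section of $T_\F$ whose divisor $Z_*$ is supported on $D$. The numbers $Z_*\cdot D_i=T_\F\cdot D_i$ depend only on the type, and so does $Z_*$.

The first blow-up is dicritical, so the lift vanishes along its exceptional curve to an order equal to the multiplicity of the germ. This is at least $2$, since the germ is not radial. Every later centre is a singular point lying on an earlier component, so the order along the new component is again at least $2$. Thus $Z_*\geq2D$.

Suppose $2D\le Z_j\le Z_*$ and $Z_j\ne Z_*$. Then $(Z_*-Z_j)^2<0$, so some component $D_{i(j)}$ of $Z_*-Z_j$ has $(Z_*-Z_j)\cdot D_{i(j)}<0$. This number is the degree of $L_j$. The process stops at $Z_m=Z_*$.
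\end{proof}

Since $H^0(L_j)=0$, an equivalence modulo $Z_j$ between two resolutions of the type is unique when it exists. It therefore has a canonical obstruction $o_j(X,X')$, which lies in $J$ for $j=0$ and in $H^1(L_j)\simeq\C^{d_j}$ for $j\geq1$.

An \emph{equisingular unfolding} of $X$ over a germ of manifold $(\Sigma,0)$ is a deformation of $(M,D)$, with a codimension one foliation extending $\F$, that is locally isomorphic over $\Sigma$ to the product $X\times\Sigma$. Two local trivializations that are the identity over $0$ transport the first integrals in the same way, and so agree on the divisor. Hence the divisor is canonically $D\times\Sigma$, and the type is constant.

An unfolding is \emph{universal} if any equisingular unfolding of $X$ is isomorphic to its pull-back by a unique holomorphic germ of map between the bases. Here isomorphisms are fibred, and are the identity on $D\times\Sigma$.

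Consider a family $X_c$ of resolutions of our type, with $c=(c_0,\dots,c_{m-1})$ in a product of manifolds $\Cc_0\times\dots\times\Cc_{m-1}$, that is an equisingular unfolding at each point. We call it \emph{triangular} if the following holds for all $j$ and $c$. Whenever $\tilde c_l=c_l$ for all $l<j$, the resolutions $X_c$ and $X_{\tilde c}$ are equivalent modulo $Z_j$. Moreover $o_j(X_c,X_{\tilde c})$ depends only on $\tilde c_j$, and defines a biholomorphism from $\Cc_j$ onto $J$ if $j=0$, and onto $H^1(L_j)$ if $j\geq1$.

\begin{prop}\label{p:tri}
Let $(X_c)$ be triangular. Every resolution $X'$ of the same type is $D$-equivalent to exactly one $X_c$, and the family is universal at each point.
\end{prop}

\begin{proof}
We show by induction on $j$ that the set of $c$ for which $X_c$ is equivalent to $X'$ modulo $Z_j$ is obtained by fixing the values of $c_0,\dots,c_{j-1}$. This is clear for $j=0$. Assume it for $j$, and fix $c$ in that set. For $\tilde c$ in the same set,
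\[
o_j(X_c,X')=o_j(X_c,X_{\tilde c})+o_j(X_{\tilde c},X').
\]
So the last term is trivial for exactly one value of $\tilde c_j$, which proves the claim for $j+1$. For $j=m$ we get a single $c$. By Lemmas \ref{l:flow} and \ref{l:chain}, equivalence modulo $Z_m$ implies $D$-equivalence.

Now let $(X'_\sigma)_{\sigma\in\Sigma}$ be an equisingular unfolding, and repeat the induction with the parameter $\sigma$. Both families are locally products, so the local equivalences can be chosen holomorphic in $\sigma$. Then $o_0$ is a holomorphic map to $J$. For $j\geq1$ the spaces $H^1(L_j)$ have constant dimension, so they form a vector bundle over $\Sigma$, and $o_j$ is a holomorphic section. Hence $c_j(\sigma)$ is holomorphic. Once $o_j$ vanishes identically, its cocycle is a coboundary over $\Sigma$, and the lift modulo $Z_{j+1}$ is holomorphic in $\sigma$.

A holomorphic family of $(-1)$-curves can be contracted simultaneously \cite{FN}. So the total spaces of $(X'_\sigma)$ and $(X_{c(\sigma)})$ are obtained from $(\C^2\times\Sigma,0)$ by blowing up smooth centres. On each of them $H^1(\Oo)=0$, and the relative bundle $T_\F(-Z_m)$ is trivial. The proof of Lemma \ref{l:flow} then applies with parameters. The resulting isomorphism preserves the local first integrals, hence the codimension one foliations. The map $c(\sigma)$ is unique by the first part.
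\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moduli}]
We construct a triangular family. Choose a point $p_i\in D_i\setminus|T|$ for each $i$. Cover $D$ by small disjoint neighbourhoods $U_p$ of the points of $|T|$ and of the $p_i$, and by the complement $U$ of smaller closed neighbourhoods. The overlaps are annuli. Along each annulus take coordinates $(u,v)$ with $D=\{u=0\}$ and $\F=\{\dd v=0\}$. At $p_i$ take them defined along all of $U_{p_i}$, with $v(p_i)=0$.

For $p\in|T|$, choose functions $k_{p,l}$ on $U_p$ whose classes form a basis of the maximal ideal of $\Oo_{T,p}$. Put
\[
\xi_p=a_p\exp\sum_l a_{p,l}k_{p,l},\qquad a_p\in\C^*,\quad a_{p,l}\in\C,
\]
with one chosen $a_p$ set equal to $1$. These numbers form the parameter $c_0$. The map $c_0\mapsto(\xi_p)$ is a biholomorphism from $\Cc_0=(\C^*)^{s-1}\times\C^{\deg T-s}$ onto $J$. For $j\geq1$ put $\Cc_j=\C^{d_j}$, and let $z_j\geq2$ be the coefficient of $D_{i(j)}$ in $Z_j$.

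Define $X_c$ by gluing the piece of $X$ along $U_p$ to the piece along $U$ with the map $g_c$ that fixes $v$ and is given by
\[
u\mapsto\xi_p(v)\,u\quad\text{at }p\in|T|,\qquad
u\mapsto u+\sum_{j:\,i(j)=i}u^{z_j}\sum_{l=1}^{d_j}c_{j,l}v^{-l}\quad\text{at }p_i.
\]
The holonomy is unchanged. So are the self-intersections, because $\xi_p$ is a unit on $U_p$. Thus $D$ contracts to a smooth point, and $X_c$ is a resolution of the type of $X$. The family is locally a product by construction.

The identity maps of the pieces are local equivalences from $X_c$ to $X_{\tilde c}$, with cocycle $g_c^{-1}g_{\tilde c}$. So $o_0$ is the class of $(\tilde\xi_p/\xi_p)^{\pm1}$ in $J$, the sign depending only on conventions. If $\tilde c_l=c_l$ for all $l<j$, with $j\geq1$, the cocycle lies in $\G_{Z_j}$. Its image in $L_j$ is supported on the annulus around $p_{i(j)}$, where it equals
\[
\sum_{l=1}^{d_j}(\tilde c_{j,l}-c_{j,l})\,v^{-l}\,u^{z_j}\partial_u.
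\]
The bundle $L_j(d_jp_{i(j)})$ has degree $-1$, so it has no cohomology. Therefore the polar parts of order at most $d_j$ at $p_{i(j)}$ map isomorphically onto $H^1(L_j)$. The family is triangular, and Proposition \ref{p:tri} applies.

It remains to count the parameters. The bundle $T_\F(-D)|_D$ is isomorphic to the ideal of $T$ in $\Oo_D$, so it has $h^0=0$ and $h^1=\deg T-1$. Also $H^0(L_j)=0$ and $H^1(T_\F(-Z_m))=0$. Filtering $T_\F(-D)$ by the $T_\F(-Z_j)$ gives $\delta=\deg T-1+\sum d_j$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{t:bir}}

The operation $X\mapsto X(\fa)$ preserves the holonomy, which gives one implication. Suppose now that $X$ and $X'$ have the same holonomy.

Choose a meromorphic section $\psi$ of $N'\otimes N^{-1}$ that is regular near $T$ and induces the given trivialization along $T$. Such a section exists: twist by a sufficiently ample divisor disjoint from $T$. Every component meets $T$, so $\psi$ vanishes identically on none. Write $\mathrm{div}\,\psi=\fa'-\fa$ with $\fa$ and $\fa'$ effective and disjoint from $T$. The normal bundles of $X(\fa)$ and $X'(\fa')$ are $N(-\fa)$ and $N'(-\fa')$, and $\psi$ trivializes their quotient. Hence $X(\fa)$ and $X'(\fa')$ are equivalent modulo $2D$. This remains true if we add the same effective divisor to $\fa$ and $\fa'$.

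Let $\Gamma$ be the divisor on $M'$ formed by the leaves through the points of $\fa'$, with the multiplicities of $\fa'$. At a point of multiplicity $a$, take coordinates $(u,v)$ as above. The blow-ups are given by $u=u_1v^a$, and
\[
u^2v^{-a}\partial_u=u_1^2\,\partial_{u_1}.
\]
So the bundle $T_{\F'}(-2D+\Gamma)$ of $X'$ pulls back to the bundle $T_{\F'}(-2D)$ of $X'(\fa')$.

Enlarge $\fa$ and $\fa'$ until $T_{\F'}(-2D+\Gamma)$ has non-negative degree on every $D_i$. It is then the bundle of an effective sum of discs transverse to $D$, so it has a section with finitely many zeros on $D$. Lemma \ref{l:flow}, with $Z=2D$, shows that $X(\fa)$ and $X'(\fa')$ are $D$-equivalent.

In $\D(n)$, put $t=y/x$ and $r(t)=\prod_l(t-\tau_l)$. Then $o_0(X,X')$ is the class of a unit $\xi$ of $\C[t]/(r)$. Take for $\psi$ the polynomial of degree at most $n-1$ representing $\xi$, and put $\fa=(n-1)\infty$. Then $\fa'$ also has degree $n-1$. The bundle $T_{\F'}(-2E+\Gamma)$ has degree $(-1-n)+2+(n-1)=0$, so there is no need to enlarge the divisors.

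Finally let $n\geq2$. For small $\varepsilon\neq0$, the class $\xi=1+\varepsilon r/(t-\tau_1)$ is a unit. By the proof of Theorem \ref{t:moduli}, it equals $o_0(X,X')$ for some $X'$. Suppose that $X(\fa)$ and $X'(\fa')$ are $E$-equivalent, with $\deg\fa=\deg\fa'\le n-2$. Then $P_2\equiv\xi P_1\pmod r$ for some polynomials $P_1,P_2$ of degree at most $n-2$ and prime to $r$. The polynomial $r/(t-\tau_1)$ has degree $n-1$ and divides $P_2-P_1$, so $P_2=P_1$. But then $P_1(\tau_1)=0$, a contradiction. \qed

\section{Normal forms and unfoldings in $\D(n)$}\label{s:nf}

We keep the notation $t=y/x$ and $r(t)=\prod_l(t-\tau_l)$, and write $\C_k[t]$ for the polynomials of degree at most $k$. Let $t_i$ be the distinct roots of $r$, and $\mu_i$ their multiplicities.

Fix $h=(h_i)\in\Rot(T)$. Let $f_i(t)$ be the $(\mu_i+1)$-th power of a coordinate centred at $t_i$ that linearizes $h_i$. Then $f_i$ generates the ring of $h_i$-invariant germs, and $f_i'/r$ is a unit at $t_i$.

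\subsection{A codimension one foliation attached to the holonomy}

We use Kodaira's theorem \cite{Ko}. Let $C$ be a compact submanifold of a complex manifold, with normal bundle $N_C$ such that $H^1(C,N_C)=0$. Then $C=C_0$ belongs to a holomorphic family of compact submanifolds $C_b$, with $b$ in a germ of manifold $(B,0)$, whose characteristic map $T_0B\to H^0(C,N_C)$ is an isomorphism.

\begin{prop}\label{p:theta}
There are a germ of manifold $(B,0)$, monic polynomials $w_b(t)$ of degree $n$ with $w_0=r$, and linear isomorphisms $\theta_b:T_bB\to\C_{n+2}[t]$, all holomorphic in $b$, such that the one-form
\[
\Theta=w_b(t)\,\dd t+\theta_b(\cdot)(t)
\]
on $B\times\C$ is integrable. Its foliation has a first integral $F_i$ near each $(0,t_i)$, with $F_i(0,t)=f_i(t)$. It also has an $E$-valued first integral $\zeta$ near $\{0\}\times(E\setminus|T|)$, with $\zeta(0,t)=t$.
\end{prop}

\begin{proof}
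Let $\Delta_i$ be small discs around the $t_i$, and $U\subset E$ the complement of smaller closed discs. Take a thin neighbourhood of the diagonal in $U\times E$, with coordinates $(t,\zeta)$. Take thin neighbourhoods of the graphs of the $f_i$ in $\Delta_i\times\C$, with coordinates $(t,z)$. Glue them over the annuli $U\cap\Delta_i$ by $z=f_i(\zeta)$. We get a surface $S$, with a map $t:S\to E$ and a section $C$ of this map.

The normal bundle of $C$ is $TE$ over $U$, and is generated by $\partial_z=\partial_\zeta/f_i'$ over $\Delta_i$. So $N_C=TE\otimes\Oo(T)$ has degree $n+2$. Its sections are the vector fields $(p/r)\partial_t$ with $p\in\C_{n+2}[t]$, and Kodaira's theorem applies.

The curves $C_b$ are still sections of $t$. They are given by $\zeta=\zeta(b,t)$ over $U$ and by $z=F_i(b,t)$ over $\Delta_i$, with $F_i=f_i(\zeta)$ on the annuli. This relation also extends $\zeta$ to a germ along $\{0\}\times(E\setminus|T|)$.

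Let $w_b$ be the product over $i$ of the Weierstrass polynomials of $\partial_tF_i$ at $(0,t_i)$. For $\beta\in T_bB$, the expressions
\[
\frac{\partial_\beta\zeta}{\partial_t\zeta}\,\partial_t
\qquad\text{and}\qquad
\frac{\partial_\beta F_i}{\partial_tF_i}\,\partial_t
\]
agree on the annuli. They define a meromorphic vector field on $E$, with poles bounded by the zeros of $w_b$. It therefore equals $(\theta_b(\beta)/w_b)\,\partial_t$ for some $\theta_b(\beta)\in\C_{n+2}[t]$. For $b=0$ this is the characteristic map, so $\theta_b$ is invertible for small $b$. By construction $\Theta$ is proportional to $\dd\zeta$ and to the $\dd F_i$.
\end{proof}

Call $q=\sum_kx^kq_k(t)\in\C\{x\}[t]$ \emph{admissible} if $\deg_tq\le n+2$ and $q_0$ is prime to $r$.

\begin{prop}\label{p:ode}
Let $q$ be admissible. There is a monic $w\in\C\{x\}[t]$ of degree $n$, with $w(0,t)=r$, such that $w\,\dd t+q\,\dd x$ has holonomy $h$ along $x=0$. It is the only solution, even among formal series $w\in\C[[x]][t]$ of this form.
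\end{prop}

\begin{proof}
By Cauchy's theorem there is a holomorphic germ $\gamma:(\C,0)\to(B,0)$ with
\begin{equation}\label{e:ode}
\frac{\dd\gamma}{\dd x}=\theta_{\gamma(x)}^{-1}\big(q(x,\cdot)\big).
\end{equation}
The pull-back of $\Theta$ by $(x,t)\mapsto(\gamma(x),t)$ is $w_{\gamma(x)}(t)\,\dd t+q\,\dd x$. It has the first integrals
\begin{equation}\label{e:fi}
F_i(\gamma(x),t)=f_i(t)+x\,q_0\,\frac{f_i'}{r}+O(x^2).
\end{equation}
These are submersions at $(0,t_i)$, so the holonomy is $h$.

For uniqueness we use the formal recursion of \cite[\S4.2]{CG}. Let $w=r+\sum_{l\geq1}x^lw^{(l)}$ be a formal solution, so that $\deg w^{(l)}<n$. At $t_i$ it has a formal first integral $f=f_i+\sum_{l\geq1}x^lf^{(l)}$, and $w\,\partial_xf=q\,\partial_tf$. The constant term in $x$ shows that $f^{(1)}=q_0f_i'/r$, a unit. The coefficient of $x^l$ expresses
\[
(l+1)\,r f^{(l+1)}+w^{(l)}f^{(1)}
\]
in terms of $q$, $f_i$, $w^{(1)},\dots,w^{(l-1)}$ and $f^{(1)},\dots,f^{(l)}$. This determines $w^{(l)}$ modulo $(t-t_i)^{\mu_i}$ for every $i$. So it determines $w^{(l)}$, and then $f^{(l+1)}$.
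\end{proof}

Put $W=x^nw(x,y/x)$ and $Q=x^{n+2}q(x,y/x)$. Then $W\in\mathcal W_T$, and
\[
x^{n+2}(w\,\dd t+q\,\dd x)=W(x\dd y-y\dd x)+Q\,\dd x.
\]
This form defines a germ in $\D(n)$ with holonomy $h$. Indeed, its blow-up is regular at finite $t$ because $q_0$ is prime to $r$, and is transverse to $E$ at $t=\infty$ because $\ell_n(0,1)\neq0$. We denote its resolution by $X_q$.

\begin{proof}[Proof of Corollary \ref{c:conv}]
A formal $E$-equivalence preserves $T$ and the regularity of the blow-up, so $q$ is admissible. It acts on each ring $\C[[x,t-t_i]]$, inducing the identity modulo $x$. So the formal foliation has the same holonomy $h\in\Rot(T)$ as the holomorphic germ. By Proposition \ref{p:ode}, $x^{-n}\hat W(x,tx)$ is the convergent solution $w$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:nf} and \ref{t:unf}}

In $\D(n)$, the cycles of Lemma \ref{l:chain} are $Z_k=(k+1)E$ for $0\le k\le n$, and $L_k$ has degree $k-n$. We have $\Oo_T=\C[t]/(r)$.

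\begin{lem}\label{l:obs}
Let $q$ and $\tilde q$ be admissible. Up to signs that depend only on conventions, the following holds.
\begin{enumerate}
\item The obstruction $o_0(X_q,X_{\tilde q})$ is the class of $\tilde q_0/q_0$ in $J$.
\item Let $1\le k<n$ and $\tilde q\equiv q\pmod{x^k}$. Then $X_q$ and $X_{\tilde q}$ are equivalent modulo $Z_k$. There is an isomorphism $H^1(L_k)\simeq\Oo_T/\C_k[t]$ under which
\begin{equation}\label{e:obs}
o_k(X_q,X_{\tilde q})=\frac{\tilde q_k-q_k}{(k+1)\,q_0}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ and $\tilde\gamma$ be the solutions of \eqref{e:ode}. The surface $M$ is the germ, along the strict transform of $x=0$, of the blow-up of $\C\times\mathbb P^1$ at $(x,t)=(0,\infty)$.

Along $\{0\}\times(E\setminus|T|)$ there is a unique biholomorphism that preserves $x$ and transforms $\zeta(\gamma(x),t)$ into $\zeta(\tilde\gamma(x),t)$. It fixes $x=0$ pointwise, so it lifts to a local equivalence $\phi_\infty$ along $E\setminus|T|$. Near $t_i$, by \eqref{e:fi}, the equation
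\[
F_i(\tilde\gamma(\chi),t)=F_i(\gamma(x),t)
\]
defines a local equivalence $\phi_i(x,t)=(\chi(x,t),t)$. The cocycle $\phi_\infty^{-1}\phi_i$ preserves the leaves and transforms $x$ into $\chi$. By \eqref{e:fi}, $\chi=(q_0/\tilde q_0)\,x+O(x^2)$, which proves the first claim.

If $\tilde q\equiv q\pmod{x^k}$, equation \eqref{e:ode} gives
\[
\tilde\gamma-\gamma=\frac{x^{k+1}}{k+1}\,\theta_0^{-1}(\tilde q_k-q_k)+O(x^{k+2}).
\]
Since $\partial_\beta F_i(0,t)=\theta_0(\beta)f_i'/r$, it follows that
\[
\chi=x-\frac{\tilde q_k-q_k}{(k+1)\,q_0}\,x^{k+1}+O(x^{k+2}).
\]
So the cocycle lies in $\G_{Z_k}$. Its image in $L_k$ is the coefficient of $x^{k+1}$ above, times the meromorphic section
\[
\epsilon=x^{k+1}\Big(\partial_x-\frac qw\,\partial_t\Big)\Big|_E .
\]
On the finite part of $E$, the divisor of $\epsilon$ is $-T$. As $\deg L_k=k-n$, it has order $k$ at $\infty$. Thus $\epsilon$ identifies $L_k$ with $\Oo(k\infty-T)$. The exact sequence
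\[
0\to\Oo(k\infty-T)\to\Oo(k\infty)\to\Oo_T\to0
\]
gives $H^1(L_k)=\Oo_T/\C_k[t]$. Under this identification, a cocycle given by functions holomorphic near the $t_i$ corresponds to their class in $\Oo_T$. This proves \eqref{e:obs}.
\end{proof}

Put $\nu_j(t)=\ell_j(1,t)$. The polynomial $Q_c$ corresponds to
\[
q_c=1+\sum_{0\le k<j\le n-1}c_{kj}\,x^k\nu_j(t),
\]
which is admissible exactly when $c\in\Cc_T$. The solution $\gamma(x,c)$ of \eqref{e:ode} is holomorphic near $\{0\}\times\Cc_T$. Let $\Omega$ be $x^{n+2}$ times the pull-back of $\Theta$ by
\[
(x,y,c)\mapsto\big(\gamma(x,c),\,y/x\big).
\]
It is integrable, and has the shape required in Theorem \ref{t:unf}, with
\[
P_{kj}=x^{n+2}\,\theta_{\gamma}\Big(\frac{\partial\gamma}{\partial c_{kj}}\Big)(y/x).
\]
These functions are holomorphic, and polynomial in $y$, because $\theta$ takes values in $\C_{n+2}[t]$. The maps $\phi_\infty$ and $\phi_i$ of Lemma \ref{l:obs} depend holomorphically on the parameters and preserve the first integrals. So they are local trivializations, and $\Omega$ is an equisingular unfolding at each point.

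We check that the family $X_{q_c}$ is triangular, the $k$-th parameter being the coefficient $q_k$ of $x^k$. The coefficient $q_0$ runs through the elements of $\C_{n-1}[t]$ that are prime to $r$ and satisfy $q_0(\tau_1)=1$. This set maps biholomorphically onto $J$.

For $k\geq1$, the coefficient $q_k$ runs through the span $I_k$ of $\nu_{k+1},\dots,\nu_{n-1}$. Since $\nu_{k+1}$ divides $r$, this span is the \emph{ideal} generated by $\nu_{k+1}$ in $\Oo_T$. It is therefore stable under division by the unit $q_0$. Also $\Oo_T=\C_k[t]\oplus I_k$. By \eqref{e:obs}, the map $\tilde q_k\mapsto o_k$ is an affine isomorphism from $I_k$ onto $H^1(L_k)$.

Proposition \ref{p:tri} now shows that the family is universal at each point, which proves Theorem \ref{t:unf}. It also shows that every germ with holonomy $h$ is $E$-equivalent to $X_{q_c}$ for exactly one $c$. By Proposition \ref{p:ode}, for each $c$ there is exactly one $W\in\mathcal W_T$ with holonomy $h$. Since the holonomy is invariant under $E$-equivalence, Theorem \ref{t:nf} follows. \qed

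\begin{rem}\label{r:monomial}\rm
The normal form of \cite[Theorem 9]{CG} uses the span of $t^{k+1},\dots,t^{n-1}$ instead of $I_k$. The two agree when $r=t^n$. In general that span need not be a complement of $q_0\C_k[t]$ in $\Oo_T$. For example, take
\[
r=t^3-t,\qquad q_0=1+t-t^2,\qquad q=q_0+c\,xt^2\quad(c\in\C).
\]
These are all the monomial normal forms with this $q_0$. Since $t^2\equiv tq_0\pmod r$, the obstruction $o_1$ between any two of them with holonomy $h$ vanishes. As $H^1(L_2)=0$, they are all $E$-equivalent. Since $H^1(L_1)\neq0$, there are other germs with the same $h$ and $q_0$, and these have no monomial normal form in the given coordinate $t$.
\end{rem}

\section{The spaces $\D^{\rm h}(n)$}\label{s:hom}

A germ in $\D(n)$ is defined by a form $\omega=R\,(x\dd y-y\dd x)+\omega_{n+2}+\cdots$, written in homogeneous components, where $R$ has degree $n$ and is prime to $S=\omega_{n+2}(\Rr)$. The $(2n+1)$-jets of these forms make up a Zariski open subset $\mathcal J$ of a vector space.

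Let $\mathcal J_0\subset\mathcal J$ be the set of jets such that $\omega(\Rr)\equiv US\pmod{\fm^{2n+3}}$ for some unit $U$. It is a vector bundle over the set of pairs $(R,S)$, so it is smooth and irreducible. Let $G$ be the group of $(n+1)$-jets of diffeomorphisms tangent to the identity. It acts algebraically on $\mathcal J$.

\subsection{A finite order criterion}

The following is a variant of the criterion in \cite[\S2.2]{CG}.

\begin{lem}\label{l:jet}
The form $\omega$ is homogeneous if and only if its jet lies in $G\cdot\mathcal J_0$.
\end{lem}

\begin{proof}
Suppose that $\omega$ is homogeneous. By Poincar\'e's theorem we can linearize the vector field by a change of coordinates tangent to the identity. The curve $\omega(\Rr)=0$ is then invariant by both foliations, so it is a union of lines. Hence $\omega(\Rr)=US$.

Conversely, suppose that the jet lies in $\mathcal J_0$. In the chart $y=tx$ write $x^{-n-2}\omega=a\,\dd t+b\,\dd x$, so that $b=x^{-n-3}\omega(\Rr)$. If $y-\rho x$ divides $S$, then $a(0,\rho)\neq0$ and $b(x,\rho)=O(x^n)$. So the separatrix of slope $\rho$ has an equation $y-\rho x+O(x^{n+2})$. The same holds in the other chart. Multiplying these equations, we get a function $\Psi\equiv S\pmod{\fm^{2n+3}}$ whose zero set is invariant.

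Let $I$ be the ideal of the functions $\omega(Y)$, where $Y$ is a vector field of order at least $2$. Its initial forms include every $RA$ with $\deg A\geq3$. Taking $Y=A\Rr$, they also include every $SA$ with $\deg A\geq1$. Since $R$ and $S$ are coprime, these products span all homogeneous polynomials of degree $2n+3$. By Nakayama's lemma, $\fm^{2n+3}\subset I$. So $\omega(\Rr+Y)=U\Psi$ for some $Y$ of order at least $2$, and $\omega$ is homogeneous.
\end{proof}

\subsection{Proof of Theorem \ref{t:hom}}

The set $G\cdot\mathcal J_0$ is irreducible and constructible. Its codimension is the generic corank of the map from the Lie algebra of $G$ to the normal space of $\mathcal J_0$ at a point $\omega\in\mathcal J_0$. Multiplication by a unit preserves $\mathcal J_0$ and this corank. So we may assume that
\[
x^{-n-2}\omega=a\,\dd t+\sigma(t)\,\dd x,\qquad a=r+xa_1+x^2a_2+\cdots,
\]
where $r=R(1,t)$, and $\sigma=S(1,t)$ is monic of degree $n+3$ with simple roots.

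Let $\Lambda$ be the set of these roots. The normal space of $\mathcal J_0$ is $(\C^\Lambda)^{n-1}$. Its coordinates are the values on $\Lambda$ of the coefficients of $x,\dots,x^{n-1}$ in the variation of $b$.

An element of the Lie algebra is $\alpha\,\partial_x+\beta\,\partial_t$, where $\beta=\sum_{k=1}^nx^k\beta_k$ and the $\beta_k\in\C_{k+2}[t]$ are arbitrary. The Lie derivative changes $b$ by $a\,\partial_x\beta+\sigma'\beta$ modulo $\sigma$. We must therefore find the corank of
\[
\bigoplus_{k=1}^n\C_{k+2}[t]\longrightarrow(\C^\Lambda)^{n-1},\qquad
(\beta_k)\mapsto\Big((k+1)r\beta_{k+1}+\sigma'\beta_k+\sum_{l=1}^kl\,a_{k+1-l}\beta_l\Big)_{1\le k<n}.
\]
If $\kappa$ is the dimension of its kernel, the corank is
\[
(n+3)(n-1)-\sum_{k=1}^n(k+3)+\kappa=\frac{(n-1)(n-2)}2-4+\kappa.
\]
It is thus enough to find one $\omega$ with $\kappa\le1$ when $n=4$, and one with $\kappa=0$ when $n\geq5$.

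The polynomial $r$ has no zero on $\Lambda$, and $\deg\beta_{k}\le n+2$. So an element of the kernel is determined by $\beta_1$. Its first two equations on $\Lambda$ are
\begin{align}
2\beta_2&=-g\beta_1,\qquad\text{where } g=(a_1+\sigma')/r,\label{e:one}\\
3r\beta_3&=-(2a_1+\sigma')\beta_2-a_2\beta_1.\label{e:two}
\end{align}

Adding to $\omega$ a homogeneous multiple of $x\dd y-y\dd x$ changes $a_k$ by an arbitrary element of $\C_{n+k}[t]$, and leaves $b$ unchanged. So $a_2$ takes arbitrary values on $\Lambda$. The coefficient of $t^{n+2}$ in $a_1$ equals the leading coefficient of $\sigma$. Hence $a_1+\sigma'$ is an arbitrary polynomial with leading term $(n+4)t^{n+2}$. It follows that $g$ ranges over an affine hyperplane of $\C^\Lambda$ that does not contain $0$.

Consider the map $\C_3[t]\to\C^\Lambda/\C_4[t]$ given by $\beta_1\mapsto g\beta_1$. For $g=t^5$ it has the maximal rank $\min\{4,n-2\}$. The rank is lower semicontinuous in $g$ and invariant under scaling, so it is also maximal at some point of our hyperplane. Fix such an $a_1$. The $\beta_1$ for which \eqref{e:one} has a solution $\beta_2\in\C_4[t]$ then form a space of dimension $\max\{0,6-n\}$. This settles the case $n\geq6$.

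For $n=4$ or $5$, take a non-zero $\beta_1$ in this space, and $\rho\in\Lambda$ with $\beta_1(\rho)\neq0$. Changing only the value $a_2(\rho)$ changes the function $\beta_3$ defined by \eqref{e:two} by a non-zero function supported at $\rho$. Such a function has $n+2\geq6$ zeros in $\Lambda$, so it is not the restriction of an element of $\C_5[t]$. For a suitable $a_2$, this $\beta_1$ therefore does not extend to an element of the kernel. We get $\kappa\le5-n$, as required. \qed

\end{document}
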